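# A short solution of the affine Plateau problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorems of Trudinger and Wang on the affine Plateau problem. Existence is obtained from support functions on the Gauss image, smoothness from a periodic approximation, and strict convexity in dimension two from a comparison with one quadratic polynomial.

## §1. Introduction

This paper contains a new proof of the solvability of the affine Plateau problem. The problem goes back to Chern [5] and Calabi [4], and was solved by Trudinger and Wang [14].

Let $n\ge2$ and $\theta=1/(n+2)$. The affine area of a locally uniformly convex hypersurface $\mathcal M\subset\mathbb R^{n+1}$ with Gauss curvature $K$ is
$$A(\mathcal M)=\int_{\mathcal M}K^{\theta}.$$
Fix a bounded connected hypersurface $\mathcal M_0$, smooth and locally uniformly convex up to its smooth boundary $\Gamma$. The class $S[\mathcal M_0]$ consists of the locally uniformly convex hypersurfaces with boundary $\Gamma$ that are reached from $\mathcal M_0$ by a smooth deformation through such hypersurfaces, during which the Gauss image stays in that of $\mathcal M_0$. As in [14], Gauss images are regarded as immersed manifolds. These conventions are spelled out in Section 3.

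**Theorem A** ([14]). *Let $n=2$. The supremum of $A$ over $S[\mathcal M_0]$ is attained, by a smooth, locally uniformly convex surface, exactly when the Gauss image of $\mathcal M_0$ covers no hemisphere.*

On the graph of a locally convex function $u$ over a set $E$, the affine area takes the form
$$A(u,E)=\int_E(\det D^2u)^\theta .$$
Let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain, and let $\varphi$ be Lipschitz and locally convex in a neighbourhood $\Omega'$ of $\overline\Omega$. Following [14, §2], let $\overline S[\varphi]$ be the set of locally convex functions on $\Omega'$ that equal $\varphi$ outside $\Omega$.

**Theorem B** ([14]). *In every dimension, $A(\cdot,\Omega)$ has exactly one maximizer in $\overline S[\varphi]$. It is smooth and locally uniformly convex in every open subset of $\Omega$ where it is locally strictly convex.*

The proof in [14] has three parts.

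- Compactness comes from a structure theorem for locally convex hypersurfaces [13].
- Smoothness comes from a priori estimates and an approximation based on the second boundary value problem.
- Strict convexity, the hardest part, is proved in two cases. One uses the blow-up argument from the affine Bernstein theorem [12]. The other uses a growth analysis of a generalized Legendre transform.

For related functionals, Zhou [16] and Liu and Zhou [10] follow the same plan; in [16] the second case is handled by a further approximation theorem. See also the survey [15].

We keep the a priori estimates and replace the rest. The main new point is Lemma 6.1, which proves strict convexity without any differential equation. Mixing a maximizer with a uniformly convex competitor, with weight of order $h$, costs $O(h)$ in affine area. If the maximizer contains a segment, this mixing makes room for a paraboloid that gains $\sqrt{ht}$, where $t$ is the width of the section of height $h$ across the segment. For a suitable supporting plane $t/h\to\infty$, which is a contradiction.

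In Section 2 we prove existence and uniqueness for graphs (Theorem 2.1). In Section 3 we pose the general problem for support functions, which appear in [14, §7] in an auxiliary role. Compactness then follows from a one-dimensional inequality (Theorem 3.1). Section 4 reproves the interior estimate of [12, 14] in the form we need.

In Section 5 we approximate maximizers on a torus, where there are no boundary estimates to prove (Theorem 5.1). The continuity method on the torus follows the treatment of Abreu's equation by Feng and Székelyhidi [6]. The use of a penalty comes from [14], and a quadratic penalty was used by Le [8]. Section 6 proves strict convexity and completes the proof of Theorem A.

Besides standard facts on convex functions and Schauder theory, we quote only the estimates of Caffarelli and of Caffarelli and Gutiérrez stated in Section 4.

## §2. The affine area functional

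For a convex function $u$ we write $\partial u$ for the subdifferential, $u^*$ for the Legendre transform, and $D^2u$ for the pointwise Hessian. The Hessian exists almost everywhere, and the Hessians of two convex functions agree almost everywhere on the set where the functions agree. Since $n\theta<1$, the function $\Phi(B)=(\det B)^\theta$ is concave on nonnegative matrices, with negative definite second derivative on positive ones.

A *perturbation of $u$ in $W$* is a locally convex function equal to $u$ outside a compact subset of the open set $W$. We call $u$ *affine maximal* in $W$ if no such perturbation increases the affine area.

The following facts are classical [7, 11]. We prove them with Minty's parametrization of $\partial u$; see [1].

**Lemma 2.1.** (i) *If $u$ is a closed proper convex function on $\mathbb R^n$ and $E$ is a Borel set, then*
$$A(u,\partial u^*(E))=\int_E(\det D^2u^*)^{1-\theta},$$
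*the integrands being zero where the functions are infinite.*

(ii) *If $0<\alpha<1$ and $\chi\ge0$ is continuous with compact support, then $\int\chi(\det D^2u)^\alpha$ is finite, and upper semicontinuous under local uniform convergence of locally convex functions.*

*Proof.* Each $z\in\mathbb R^n$ can be written uniquely as $x(z)+y(z)$ with $y(z)\in\partial u(x(z))$. The maps $x$ and $y$ are $1$-Lipschitz, with nonnegative Jacobians. Almost every point of the range of $x$ has a single preimage, and $Dy=D^2u(x)\,Dx$ almost everywhere on $\{\det Dx>0\}$. By the area formula, for Borel sets $Z$,
$$\int_{x(Z)}(\det D^2u)^\alpha\,dx=\int_Z(\det Dx)^{1-\alpha}(\det Dy)^\alpha\,dz. \tag{2.1}$$
Passing from $u$ to $u^*$ exchanges $x$ and $y$. Taking $Z=y^{-1}(E)$ gives (i).

Statement (ii) is local, so we may assume that the functions are convex and uniformly Lipschitz on $\mathbb R^n$. By (2.1) the integral in question is that of $\chi(x(z))(\det Dx)^{1-\alpha}(\det Dy)^\alpha$ over a fixed bounded set. If $u_j\to u$, then $x_j\to x$ and $y_j\to y$ locally uniformly, so their Jacobians converge weakly. Since $a^{1-\alpha}b^\alpha$ is concave in $(a,b)$, (ii) follows. $\square$

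**Theorem 2.1.** *The functional $A(\cdot,\Omega)$ has exactly one maximizer in $\overline S[\varphi]$.*

*Proof.* A ray from a point of $\Omega$ enters $\Omega'\setminus\overline\Omega$ before it leaves $\Omega'$, and the derivative of $v\in\overline S[\varphi]$ along it is nondecreasing. So the Lipschitz bound for $\varphi$ passes to $v$, and $\overline S[\varphi]$ is compact. Lemma 2.1(ii), with $\chi=1$ on $\overline\Omega$, gives a maximizer.

Let $u_1,u_2$ be maximizers, and compare them with their average. Concavity of $\det^{1/n}$ and strict concavity of $s^{n\theta}$ give $\det D^2u_1=\det D^2u_2$ almost everywhere. Suppose that $u_1>u_2$ somewhere. For suitable $c,\varepsilon>0$, the function $v=u_1-c+\varepsilon|x|^2$ is below $u_2$ on $\partial\Omega$ and above $u_2$ somewhere in $\Omega$. Then $\max(v,u_2)$ defines a perturbation of $u_2$ in $\Omega$. Its affine area is larger, because $\det D^2v>\det D^2u_2$ almost everywhere. This contradiction, and symmetry, give $u_1=u_2$. $\square$

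## §3. The Plateau problem for support functions

Continue $\mathcal M_0$ slightly beyond $\Gamma$ as a smooth, locally uniformly convex hypersurface, and call the added collar $\mathcal M_0^c$. Let $X_0:\widetilde N\to\mathbb R^{n+1}$ parametrize the extended hypersurface, with $N\subset\subset\widetilde N$ corresponding to $\mathcal M_0$.

The outer normal $G:\widetilde N\to S^n$ is a local diffeomorphism, and we give $\widetilde N$ the pulled back spherical metric. Then $N$ is the Gauss image of $\mathcal M_0$ as an immersed manifold. It *covers a hemisphere* if $G$ maps some subdomain of $N$ diffeomorphically onto an open hemisphere. When $G$ is injective, this is the literal meaning.

Let $\mathcal M$ be a compact hypersurface with boundary $\Gamma$, locally uniformly convex in its interior. As in [14, §3], the constraint on its Gauss image requires $\mathcal M\cup\mathcal M_0^c$ to be locally convex. Let $\Sigma$ be the space of pairs $(p,\nu)$, where $p$ is a point of this union and $\nu$ is the outer unit normal of a local supporting hyperplane at $p$. That the one immersed Gauss image lies in the other means that there is a continuous lift
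$$\gamma:\Sigma\to\widetilde N,\qquad G(\gamma(p,\nu))=\nu,$$
which is the identity over the open collar. We call such an $\mathcal M$ *admissible*.

The members of $S[\mathcal M_0]$ are the admissible hypersurfaces joined to $\mathcal M_0$ by a deformation through admissible ones. Deformations are smooth near interior points and continuous up to $\Gamma$, which is the regularity required of competitors in the graph case of [14].

After a rotation, $y\mapsto(y,-1)/\sqrt{1+|y|^2}$ gives local coordinates on $\widetilde N$. In them we represent a function $H$ by $\hat H(y)=\sqrt{1+|y|^2}\,H$. We call $H$ *convex* if every $\hat H$ is locally convex, or equivalently if $H''+H\ge0$ along geodesics. The subdifferential of its homogeneous extension of degree one is
$$\partial H(\xi)=\{(x,\ x\cdot y-\hat H(y)) : x\in\partial\hat H(y)\}\subset\mathbb R^{n+1},$$
where $y$ is the coordinate of $\xi$.

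The function $H_0=X_0\cdot G$ satisfies $\nabla^2H_0+H_0I>0$ and $DH_0=X_0$. We put
$$\mathcal H=\{H\text{ convex on }\widetilde N:\ H=H_0\text{ outside }N\},\qquad A(H)=\int_N\det(\nabla^2H+HI)^{1-\theta}.$$
In coordinates the integrand is $(\det D^2\hat H)^{1-\theta}dy$. By Lemma 2.1(ii), $A$ is finite and upper semicontinuous on $\mathcal H$.

**Lemma 3.1.** *Every admissible $\mathcal M$ has a support function $H\in\mathcal H$, and $A(\mathcal M)=A(H)$.*

*Proof.* Neither $\Gamma$ nor its complement in $\mathcal M\cup\mathcal M_0^c$ contains a segment. So the union is locally the graph of a strictly convex function $u$. Locally $\Sigma$ is the graph of $\partial u$, which projects homeomorphically onto an open set of slopes. Hence $\gamma$ is a local homeomorphism.

Outside a compact set $\gamma$ is the identity, so it is proper, and therefore a covering. A point near the outer edge of the collar has one preimage, so $\gamma$ is a homeomorphism. Define $H(\gamma(p,\nu))=p\cdot\nu$. Locally $\hat H=u^*$, so $H\in\mathcal H$, and the areas agree by Lemma 2.1(i). $\square$

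**Theorem 3.1.** *If $N$ covers no hemisphere, then $A$ attains its maximum on $\mathcal H$.*

*Proof.* We have $r=\max_{\overline N}\operatorname{dist}(\cdot,\partial N)<\pi/2$, for otherwise the exponential map would lift a hemisphere to $N$. Suppose that $H\in\mathcal H$ attains a positive maximum $m$ over $\overline N$ at a point of $N$. Along a shortest geodesic from this point to $\partial N$ we have $H'(0)=0$ and $H''+H\ge0$, so $H(s)\ge m\cos s$. Therefore
$$H\le\max_{\partial N}|H_0|/\cos r\quad\text{on }\overline N .$$
A family of convex functions on a connected manifold that is locally bounded above, and bounded at one point, is locally bounded and locally equi-Lipschitz. Thus $\mathcal H$ is compact, and upper semicontinuity applies. $\square$

**Theorem 3.2.** *If $N$ covers a hemisphere, then $A$ is unbounded on $S[\mathcal M_0]$. In particular it has no maximizer.*

*Proof.* Identify the lifted hemisphere with $\{\xi_{n+1}>0\}$. On its equator, $H_0$ is the support function of a convex body in $\mathbb R^n$ with interior points. After a translation, $H_0>2\rho>0$ there.

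Let $T_s=\operatorname{diag}(\rho,\dots,\rho,s)$, and let $E_s(\xi)=|T_s\xi|$ be the support function of the ellipsoid $T_s(S^n)$. Choose a smooth, even, convex $\tau$ with $\tau(t)=|t|$ for $|t|\ge\rho$. On the hemisphere put
$$H=\tfrac12\big(H_0+E_s+\tau(H_0-E_s)\big).$$
This equals $H_0$ near the equator, and we extend it by $H_0$. Since $|\tau'|\le1$, $\tau''\ge0$ and $\tau-t\tau'\ge0$, we have $\nabla^2H+HI>0$. So $H$ defines a member of $S[\mathcal M_0]$, with deformation $(1-t)H_0+tH$.

We have $H=E_s$ where $s\xi_{n+1}\ge C$, with $C$ independent of $s$. For large $s$ the hypersurface therefore contains the image under $T_s$ of a fixed cap of $S^n$. This image has affine area $c\,(\rho^ns)^{n\theta}\to\infty$. Each single competitor has finite area by Lemma 3.1. $\square$

From now on we assume that $N$ covers no hemisphere. We next recover local graphs from a function $H\in\mathcal H$. A *point of $H$* is a pair $(F,X)$, where $X\in\mathbb R^{n+1}$ and $F$ is a connected component of $\{\xi:X\in\partial H(\xi)\}$.

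**Lemma 3.2.** *The set $F$ is compact, and $G$ maps it injectively onto a convex subset of an open hemisphere.*

*Proof.* If $F$ contains a point outside $\overline N$, it consists of that point alone. Otherwise $F\subset\overline N$ is compact, connected and locally convex. As in the Tietze–Nakajima theorem, a shortest path in $F$ between two of its points is then a geodesic. It suffices to show that geodesics in $F$ have length less than $\pi$. For then $G|_F$ is injective, and $G(F)$ is a compact convex set without antipodal points.

Suppose that a geodesic of length $\pi$ in $F$ joins $\xi_-$ to $\xi_+$. Since $H=X\cdot G$ on $F$, we have $H(\xi_-)+H(\xi_+)=0$. Along any geodesic of length $\pi$ in $\widetilde N$ from $\xi_-$ to $\xi_+$,
$$\int_0^\pi(H''+H)\sin s\,ds=H(\xi_-)+H(\xi_+)=0 .$$
So $H''+H=0$ along it, which confines it to $\overline N$.

The set of initial directions of such geodesics is open, because $G$ is a local isometry to $S^n$. It is closed, because $\overline N$ is compact. Hence it contains every direction, and $N$ covers a hemisphere, a contradiction. $\square$

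Being injective on the compact set $F$, the map $G$ is injective near it. So a single system of coordinates $y$ covers the closure of a bounded convex open neighbourhood $U$ of $F$. Put
$$u(x)=\max_{y\in\overline U}\,\big(x\cdot y-\hat H(y)\big),\qquad x\in\mathbb R^n.$$
Then $u^*=\hat H$ on $\overline U$. Also $X=(x_0,u(x_0))$ for some $x_0$, and $\partial u(x_0)=F$, since $\partial u(x_0)$ is connected. We call $(U,u)$ a *chart at* $(F,X)$. The point $(F,X)$ is *free* unless $X=X_0(\xi)$ for some $\xi\in F\setminus N$.

For a compact set $Z\subset U\cap\overline N$, let $\mathcal C(Z)$ be the set of convex functions $v$ on $\mathbb R^n$ such that $v-u$ is bounded and $v^*=u^*$ on $U\setminus Z$.

**Lemma 3.3.** *Let $H$ maximize $A$ on $\mathcal H$.*

(i) *The function $u$ maximizes $A(\cdot,\mathbb R^n)$ on $\mathcal C(Z)$, and the maximum is finite.*

(ii) *The set $\mathcal C(Z)$ is convex, and closed under perturbations in any open $W$ with $\partial u(W)\subset Z$.*

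(iii) *If $(F,X)$ is free, then $\partial u(\overline W)\subset U\cap\overline N$ for small balls $W$ about $x_0$. In particular $u$ is affine maximal in $W$.*

*Proof.* Replacing $\hat H$ by $v^*$ on $U$ produces another member of $\mathcal H$. By Lemma 2.1(i), $A(v,\mathbb R^n)=\int_U(\det D^2v^*)^{1-\theta}$. This proves (i).

Since $U\setminus Z$ is open, the condition $v^*=u^*$ there is equivalent to
$$v(x)=u(x)\ \text{ and }\ y\in\partial v(x)\qquad\text{whenever } y\in\partial u(x)\cap(U\setminus Z).$$
This condition is preserved by convex combinations. It involves no point $x\in W$, so it is also preserved by perturbations in $W$. This proves (ii).

For $x$ near $x_0$ we have $\partial u(x)\subset U$. If the inclusion in (iii) failed, there would be $x_j\to x_0$ and $y_j\in\partial u(x_j)\setminus\overline N$. Then $(x_j,u(x_j))=X_0(y_j)$. A limit point $y$ of the $y_j$ lies in $F\setminus N$ and satisfies $X=X_0(y)$, so $(F,X)$ is not free. The last assertion follows from (i) and (ii) with $Z=\partial u(\overline W)$. $\square$

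## §4. Interior estimates

In this section $v\in C^{4,1/2}_{\rm loc}(\mathbb R^n)$, with $D^2v>0$ and $Dv(\mathbb R^n)=\mathbb R^n$. Write
$$d=\det D^2v,\qquad \sigma=\log d,\qquad w=d^{\theta-1},\qquad (v^{ij})=(D^2v)^{-1},\qquad V^{ij}=d\,v^{ij}.$$
The matrix $(V^{ij})$ is divergence free, so the Euler operator of $A$ is
$$L[v]=V^{ij}w_{ij}=\theta^{-1}\partial_{ij}\big(\Phi^{ij}(D^2v)\big), \tag{4.1}$$
where $\Phi^{ij}=\partial\Phi/\partial B_{ij}$. Put
$$b(x,x')=v(x')-v(x)-Dv(x)\cdot(x'-x),$$
and let $S_h(x_0)=\{b(x_0,\cdot)<h\}$ be the section of height $h$ at $x_0$.

We quote two estimates. Suppose that $B_{1/\Lambda}(x_0)\subset S_h(x_0)\subset B_\Lambda(x_0)$ and that $\Lambda^{-1}\le d\le\Lambda$ in $S_h(x_0)$.

**(CG)** (Caffarelli and Gutiérrez [3]; for a nonzero right side see [9, Corollary 2.4].) If $f\in C^2$ satisfies $|f|+|V^{ij}f_{ij}|\le\Lambda$ in $S_h(x_0)$, then $\|f\|_{C^\alpha(S_{h/2}(x_0))}\le C$. Here $\alpha\in(0,1)$ and $C$ depend only on $n$ and $\Lambda$.

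**(C)** (Caffarelli [2].) If $0<\alpha<1$ and $\|d\|_{C^\alpha(S_h(x_0))}\le\Lambda$, then $\|D^2v\|_{C^\alpha(S_{h/2}(x_0))}\le C(n,\alpha,\Lambda)$.

The next lemma is the determinant estimate of [12, 14], with the same auxiliary function. We state it so that it applies to both $v$ and $v^*$.

**Lemma 4.1.** *Suppose that in $S_h(x_0)$ we have $|Dv|\le\Lambda$ and*
$$v^{ij}\sigma_{ij}\ge\theta\,v^{ij}\sigma_i\sigma_j-\Lambda(d^\theta+d^{-\theta}). \tag{4.2}$$
*Then $d(x_0)\le C(n,h,\Lambda)$.*

*Proof.* Put
$$\eta=h-b(x_0,\cdot),\qquad \beta=4/\theta,\qquad \varepsilon=\theta/(2\Lambda^2),\qquad P=\varepsilon|Dv|^2/2 .$$
Take inner products of gradients with respect to $(v^{ij})$. Then
$$v^{ij}P_{ij}=\varepsilon\Delta v+\langle\nabla P,\nabla\sigma\rangle,\qquad |\nabla P|^2\le\varepsilon^2\Lambda^2\Delta v .$$
The function $z=\sigma+\beta\log\eta+P$ has an interior maximum in $S_h(x_0)$. There $\beta\nabla\eta/\eta=-\nabla\sigma-\nabla P$, and
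$$0\ge v^{ij}z_{ij}\ge\theta|\nabla\sigma|^2+\langle\nabla P,\nabla\sigma\rangle-\beta^{-1}|\nabla\sigma+\nabla P|^2+\varepsilon\Delta v-\frac{n\beta}\eta-\Lambda(d^\theta+d^{-\theta}).$$
By Cauchy's inequality, the first three terms on the right sum to at least $-\theta^{-1}|\nabla P|^2\ge-\frac\varepsilon2\Delta v$. Hence
$$d^{1/n}\le C(\eta^{-1}+d^\theta+d^{-\theta}).$$
Since $\theta<1/n$ and $\eta\le h$, this gives $\eta^nd\le C$ at the maximum point. As $\beta\ge n$, we obtain $z\le C$ throughout the section, in particular at $x_0$. $\square$

**Theorem 4.1.** *Suppose that $|Dv|\le\Lambda$ in $B_{2r}$, that $\|L[v]\|_{C^{0,1}(B_{2r})}\le\Lambda$, and that*
$$b(x,x')\ge h>0\qquad\text{for }x,x'\in\overline B_{2r}\text{ with }|x-x'|=r. \tag{4.3}$$
*Then $D^2v\ge C^{-1}I$ in $B_\rho$ and $\|D^2v\|_{C^{2,1/2}(B_\rho)}\le C$, where $\rho,C>0$ depend only on $n,r,h,\Lambda$.*

*Proof.* By (4.1),
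$$v^{ij}\big(\sigma_{ij}-(1-\theta)\sigma_i\sigma_j\big)=-\frac{d^{-\theta}L[v]}{1-\theta}.$$
Let stars denote the corresponding quantities for $v^*$, in the variable $y=Dv(x)$. Then $\sigma^*=-\sigma$, and $v^{*ij}f_{y_iy_j}=v^{ij}(f_{ij}-\sigma_if_j)$ for any function $f$. Therefore
$$v^{*ij}\big(\sigma^*_{ij}-\theta\sigma^*_i\sigma^*_j\big)=\frac{(d^*)^{\theta}L[v]}{1-\theta}.$$
Thus (4.2) holds, with $2\Lambda$ in place of $\Lambda$, for $v$ in $B_{2r}$ and for $v^*$ in $Dv(B_{2r})$.

Let $x_0\in B_r$. Both $b(x_0,\cdot)$ and $b(\cdot,x_0)$ increase along rays from $x_0$. By (4.3), the sets where they are less than $h$ lie in $B_r(x_0)$. The first set is $S_h(x_0)$. The second is mapped by $Dv$ onto the section of $v^*$ of height $h$ at $Dv(x_0)$, and there $|Dv^*|\le2r$. Lemma 4.1, applied to $v$ and to $v^*$, gives $C^{-1}\le d\le C$ in $B_r$.

Since $B_{h/(2\Lambda)}\subset S_h(0)\subset B_r$, (CG) gives a Hölder estimate for $w$, and then (C) gives one for $D^2v$. The equations $V^{ij}w_{ij}=L[v]$ and $\det D^2v=w^{-1/(1-\theta)}$ are now uniformly elliptic near the origin, with Hölder coefficients. Schauder estimates, applied to them in turn, complete the proof. $\square$

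## §5. Periodic approximation

Let $q=|x|^2/2$ and $Q=[-4,4]^n$. Periodic will mean periodic with respect to $8\mathbb Z^n$. If $p$ is periodic and $q+p$ is convex, then $p_{ii}\ge-1$ along each coordinate line, so
$$|Dp|\le8\sqrt n. \tag{5.1}$$

**Lemma 5.1.** *Let $\psi$ be convex with $\psi-q$ periodic, and let $a$ be smooth, positive and periodic. There is a function $v$, with $D^2v>0$ and $v-q\in C^{4,1/2}$ periodic, such that*
$$L[v]=a(v-\psi).$$
*It satisfies $\|v-\psi\|_{C^{0,1}}\le C(n)$ and*
$$A(\psi,Q)+\theta\int_Qa(v-\psi)^2\le A(v,Q). \tag{5.2}$$

*Proof.* We apply the continuity method to
$$L[v]=a(v-\psi_t),\qquad \psi_t=(1-t)q+t\psi .$$
At $t=0$ it is solved by $v=q$. By (4.1) the linearized operator is
$$\eta\mapsto\theta^{-1}\partial_{ij}\big(\Phi^{ij,kl}(D^2v)\eta_{kl}\big)-a\eta .$$
Since $\Phi''<0$, this operator is elliptic, and negative definite on periodic functions. By Schauder theory it is an isomorphism from $C^{4,1/2}$ to $C^{1/2}$ on the torus. So the set of $t$ for which there is a solution is open.

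Integrating the equation over $Q$ shows that $v-\psi_t$ vanishes somewhere. By (5.1), $\|v-\psi_t\|_{C^{0,1}}\le C(n)$, so $L[v]$ is bounded in $C^{0,1}$. Again by (5.1),
$$b(x,x')\ge\tfrac12|x-x'|^2-16\sqrt n\,|x-x'| .$$
So Theorem 4.1 applies about every point of $Q$, with $r=64\sqrt n$ and $h=1$. Hence the set of such $t$ is also closed.

Finally, concavity gives
$$\Phi(D^2\psi)\le\Phi(D^2v)+\Phi^{ij}(D^2v)(\psi-v)_{ij}\quad\text{almost everywhere.}$$
The right side only increases when $D^2\psi$ is replaced by the distributional Hessian of $\psi$. Integrating by parts twice on the torus and using (4.1), we obtain (5.2). $\square$

**Theorem 5.1.** *If $u$ is affine maximal and locally strictly convex in an open set, then it is smooth and locally uniformly convex there, and $L[u]=0$.*

*Proof.* After translating and rescaling $x$ and $u$, we may assume that the open set contains $B_4$ and that $1\le u\le3$ there. Then $\max(u,q)$ equals $u$ in $B_1$ and equals $q$ near $\partial B_4$. It extends to a convex function $\psi$ with $\psi-q$ periodic.

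Choose a smooth periodic $\chi\ge0$ whose zero set in $Q$ is $\overline B_{1/2}$. Let $v_k$ be given by Lemma 5.1 with $a=1+k\chi$. A subsequence converges uniformly to a convex function $\bar v$. By (5.2) and Lemma 2.1(ii),
$$A(\psi,Q)+\theta\limsup_{k\to\infty}\int_Q(1+k\chi)(v_k-\psi)^2\le A(\bar v,Q)<\infty. \tag{5.3}$$
It follows first that $\bar v=\psi$ in $Q\setminus\overline B_{1/2}$. So $\bar v$ defines a perturbation of $u$ in $B_1$, and $A(\bar v,Q)\le A(\psi,Q)$ by maximality. Returning to (5.3), we find that $\bar v=\psi$ everywhere.

In $B_{1/2}$, the functions $L[v_k]=v_k-u$ are bounded in $C^{0,1}$ and tend to zero uniformly. Moreover (4.3) holds for $v_k$, with $r=1/4$ and some $h>0$ independent of large $k$. Otherwise a limit of tangent planes would touch the graph of $u$ at two points. By Theorem 4.1, near the origin $u\in C^{4,1/2}$, $D^2u>0$ and $L[u]=0$. Higher regularity follows from Schauder theory. $\square$

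Theorems 2.1 and 5.1 together prove Theorem B.

## §6. Strict convexity

In this section $n=2$, so $\theta=1/4$.

**Lemma 6.1.** *Let $\mathcal C$ be a convex set of locally convex functions on an open set $\Omega\subset\mathbb R^2$, closed under perturbations in an open set $W\subset\Omega$. Suppose that some $\varphi\in\mathcal C$ is $C^2$ in $W$, with $D^2\varphi>0$ there. If $u$ maximizes $A=A(\cdot,\Omega)$ on $\mathcal C$ and $A(u)<\infty$, then $u$ is locally strictly convex in $W$.*

*Proof.* Put $u_\varepsilon=(1-\varepsilon)u+\varepsilon\varphi\in\mathcal C$. By concavity,
$$A(u_\varepsilon,E)\ge(1-\varepsilon)A(u,E)\qquad\text{for every Borel set }E. \tag{6.1}$$

Suppose that $u$ is affine on a segment in $W$. After an affine change of variables, $W$ contains the square $[-2,2]^2$, on which $D^2\varphi\ge\lambda I$ with $\lambda>0$, and $u$ is affine on $[-2,2]\times\{0\}$. Subtract from all members of $\mathcal C$ the supporting affine function of $u$ at the origin with the largest $x_2$-slope. Writing $g(s)=u(0,s)$, we then have on the square
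$$u\ge0,\qquad u(x_1,0)=0,\qquad g(s)=o(s)\ \text{ as }s\downarrow0 .$$

If $g(s)=0$ for some $s\ne0$, then $u$ vanishes on a triangle $T$. In that case
$$A(u_\varepsilon)\ge(1-\varepsilon)A(u)+(\varepsilon\lambda)^{1/2}|T|>A(u)$$
for small $\varepsilon$, which is impossible. So for small $h>0$ we have $\{g<h\}=(-t_-,t_+)$, and $t=t_-+t_+$ satisfies
$$t\to0,\qquad t/h\to\infty\qquad\text{as }h\to0. \tag{6.2}$$

Taking midpoints with points of the segment, convexity gives
$$2g(x_2/2)\le u(x)\le\tfrac12g(2x_2)\qquad\text{for }|x_1|,|x_2|\le1. \tag{6.3}$$
Consider the rectangle $R=[-1,1]\times[-2t_-,2t_+]$ and the polynomial
$$P=h\Big(1-2x_1^2+\frac{x_2^2}{8t^2}\Big).$$
On the vertical sides of $R$ we have $P<0\le u$. On the horizontal sides $P<2h\le u$, by (6.3). On $(-\frac12,\frac12)\times(-\frac{t_-}2,\frac{t_+}2)$ we have $P>h/2\ge u$, again by (6.3). Thus $E=\{x\in R:P>u\}$ has its closure in the interior of $R$, and $|E|\ge t/2$.

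Let $m\ge8$ be a constant, put $\varepsilon=mh/\lambda$, and take $h$ so small that $\varepsilon\le1/2$. In $R$,
$$D^2\big((1-\varepsilon)P+\varepsilon\varphi\big)\ge\operatorname{diag}\Big(\frac{mh}2,\ \frac h{8t^2}\Big).$$
Define $v=(1-\varepsilon)P+\varepsilon\varphi$ in $E$, and $v=u_\varepsilon$ elsewhere. In $R$ this is a maximum of two convex functions. So $v$ is a perturbation of $u_\varepsilon$ in $W$, and $v\in\mathcal C$. Moreover
$$A(v,E)\ge\tfrac14m^{1/4}\sqrt{ht}. \tag{6.4}$$

To estimate $A(u,E)$, put $\tilde u(x)=u(x_1,tx_2)/h$, and let $\tilde E$ be the rescaled set. The graph of $\tilde u$ over $\tilde E$ lies on the boundary of a convex body contained in a cube of side $2$. So its area is at most $24$, and its total Gauss curvature is at most $4\pi$. By Hölder's inequality,
$$A(u,E)=\sqrt{ht}\,A(\tilde u,\tilde E)\le C_0\sqrt{ht},\qquad C_0=(4\pi)^{1/4}24^{3/4}. \tag{6.5}$$

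Now use (6.1) outside $E$, and (6.4) and (6.5) in $E$:
$$0\ge A(v)-A(u)\ge\big(\tfrac14m^{1/4}-C_0\big)\sqrt{ht}-\frac m\lambda A(u)\,h .$$
Fix $m$ with $\frac14m^{1/4}>C_0$. Then $t/h$ stays bounded as $h\to0$, contradicting (6.2). $\square$

For graphs with uniformly convex $C^2$ data $\varphi$, Lemma 6.1 applies at once with $\mathcal C=\overline S[\varphi]$ and $W=\Omega$. In the general case we only need to produce a suitable $\varphi$ in a chart.

**Theorem 6.1.** *Every maximizer $H$ of $A$ on $\mathcal H$ belongs to $C^1(\widetilde N)$.*

*Proof.* Suppose that some $\partial H(\xi_0)$ contains a segment. Let $X$ be its midpoint, and let $(F,X)$ be the point of $H$ with $\xi_0\in F$. In a chart at $(F,X)$, the function $u$ is affine on a segment with midpoint $x_0$, and every supporting plane at $x_0$ contains that segment. So $\partial H(\xi)$ contains a segment for every $\xi\in F$. In particular $F\subset\overline N$.

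*Case 1: $F\subset N$.* Let $Z$ be a compact neighbourhood of $F$ in $U\cap N$. Fix $y_0\in F$ and put
$$p(y)=x_0\cdot y-u(x_0)+\delta\,(1+|y-y_0|^2).$$
For small $\delta>0$ we have $p<u^*$ outside $Z$. So the Legendre transform $\varphi$ of $\max(u^*,p)$ belongs to $\mathcal C(Z)$. Since $p>u^*$ near $y_0$ and $Dp(y_0)=x_0$, the function $\varphi$ equals the uniformly convex quadratic $p^*$ near $x_0$. By Lemma 3.3, Lemma 6.1 applies to $\mathcal C(Z)$ in a small ball about $x_0$. This is a contradiction.

*Case 2: $F$ contains a point $\xi_1\in\partial N$.* On the outer side of $\partial N$ we have $H=H_0$. Hence $X_0(\xi_1)\in\partial H(\xi_1)$, and every $Y\in\partial H(\xi_1)$ satisfies $(Y-X_0(\xi_1))\cdot e\le0$ for all $e$ in a half-space. It follows that $\partial H(\xi_1)$ is a segment $[X_0(\xi_1),X_1]$, with $X_1\ne X_0(\xi_1)$.

Let $(F_1,X_1)$ be the point of $H$ with $\xi_1\in F_1$. Take a chart $(U,u)$ there, and write $X_1=(x_1,u(x_1))$.

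This point is free. Otherwise $X_1=X_0(\xi')$ for some $\xi'\in F_1\setminus N$, and $\xi'\ne\xi_1$. The affine function $X_1\cdot(y,-1)$ would then be tangent to $\hat H_0$ at $\xi'$, and equal to $\hat H=\hat H_0$ at $\xi_1$. That is impossible, as $\hat H_0$ is strictly convex on $U$.

Let $\ell$ be the supporting affine function of $u$ with slope corresponding to $\xi_1$. The set $\{u=\ell\}$ is a segment ending at $x_1$. Take a ball $W$ about $x_1$ as in Lemma 3.3(iii), so small that the segment meets $\partial W$, necessarily at a single point $x'$. Choose a uniformly convex quadratic $p$ with $p(x_1)>0>p(x')$. For small $\delta>0$ we have $\ell+\delta p<u$ on $\partial W$.

So $\max(u,\ell+\delta p)$ defines a perturbation $\varphi$ of $u$ in $W$, which is a uniformly convex quadratic near $x_1$. Apply Lemma 6.1 to $\mathcal C(\partial u(\overline W))$ in a smaller ball about $x_1$. This is again a contradiction. $\square$

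*Proof of Theorem A.* Necessity is Theorem 3.2. For sufficiency, let $H$ be the maximizer given by Theorem 3.1. By Lemma 3.1, it is enough to show that $H$ is the support function of a smooth member of $S[\mathcal M_0]$.

*The surface.* Since $H\in C^1$, the sets $F$ partition $\widetilde N$. In a chart, for a small ball $W$ about $x_0$, the set $\partial u(W)$ is open. It is the disjoint union of the sets $F=\partial u(x)$, $x\in W$, and $D\hat H$ maps it properly onto $W$. Collapsing each $F$ to a point therefore gives a surface, immersed by $DH$, which is locally the graph of the strictly convex function $u$.

Outside $N$ we have $DH=X_0$, and $X_0$ is injective on each $U$. So no two points of $\widetilde N\setminus N$ are identified. The surface thus consists of the collar, its edge $\Gamma$, and a surface $\mathcal M$ bounded by $\Gamma$, whose interior points are the sets $F\subset N$.

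These points are free. By Lemma 3.3(iii) and Theorem 5.1, $\mathcal M$ is smooth and locally uniformly convex. It is admissible, with support function $H$, the lift $\gamma$ being $(x,y)\mapsto y$ in each chart. The interior normals of $\mathcal M$ form an open set $N'\subset N$ on which $H$ is smooth.

*The deformation.* It remains to join $\mathcal M$ to $\mathcal M_0$, a point left implicit in [14]. Linear interpolation of support functions does this, after smoothing on $N\setminus N'$.

Choose $c>0$ with $\nabla^2H_0+H_0I\ge cI$ on $\overline N$, and exhaust $N'$ by compact sets $Z_k$, $k\ge0$. There are functions $P_k\in C^\infty(N)$, equal to $H$ on $Z_k$, such that
$$|P_k-H|+|\nabla(P_k-H)|\le2^{-k}\operatorname{dist}(\cdot,\partial N),\qquad \nabla^2P_k+P_kI\ge-2^{-k-2}cI .$$
To construct them, use the Meyers–Serrin patching $P_k=\sum\chi_iH_i$, where $\{\chi_i\}$ is a fine, locally finite partition of unity on $N$. Take $H_i=H$ if $\operatorname{supp}\chi_i\subset N'$. Otherwise let $H_i$ be a convex mollification of $H$ in coordinates. The matrix $\nabla^2P_k+P_kI$ differs from the nonnegative matrix $\sum\chi_i(\nabla^2H_i+H_iI)$ by terms involving only $H_i-H$ and $\nabla(H_i-H)$. These can be made as small as we wish, since $H\in C^1$.

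Let $\{\lambda_k\}$ be a smooth partition of unity on $(0,1]$, with $\lambda_k$ supported in $(2^{-k-1},2^{-k+1})$. Put
$$H^t=tH_0+(1-t)\sum_k\lambda_k(t)P_k\quad\text{in }N,\qquad H^t=H_0\quad\text{outside }N .$$
Then $H^t\in C^1(\widetilde N)$, and in $N$ it is smooth with $\nabla^2H^t+H^tI\ge\frac12ctI$. So $DH^t$ parametrizes an admissible surface, which is $\mathcal M_0$ when $t=1$. As $t\to0$, $DH^t\to DH$ uniformly on $\overline N$. On each compact subset of $N'$ we have $H^t=tH_0+(1-t)H$ for small $t$. This is the required deformation, so $\mathcal M\in S[\mathcal M_0]$. $\square$

## §7. Final remarks

*Remark 7.1.* The competitors in Lemma 6.1 differ from $u$ by $O(\varepsilon)$ on bounded domains. So the same proof gives strict convexity of maximizers of $A(u)-\int fu$ for bounded $f$, which is Theorem 8.4 of [14]. We have not treated the other inhomogeneous results of that paper, which Theorems A and B do not require.

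*Remark 7.2.* Sections 2 to 5 hold for all $n\ge2$. In higher dimensions they give a maximizer in $\mathcal H$ whose hypersurface is smooth near each free point around which it is strictly convex. The comparison of $\sqrt{ht}$ with $h$ in Lemma 6.1 is special to two dimensions.

*Remark 7.3.* We do not prove that $N'=N$, that is, that the maximizer is tangent to $\mathcal M_0$ along all of $\Gamma$. This is the question raised in [14, Remark 9.1], and it is not part of Theorem A.
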